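\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hl}{(-\Delta)^{\frac12}}
\newcommand{\ql}{(-\Delta)^{\frac14}}

\title{Fractional Moser-Trudinger extremals on an interval and on the line via a variance estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Mancini and Martinazzi on extremals for the Moser-Trudinger inequalities of the half-Laplacian on an interval and on the real line. The proof works directly on maximizing sequences and rests on the inequalities of Cauchy-Schwarz and Jensen. On the line it yields extremals in the explicit range $\frac{4\pi}{5}<\alpha\le\pi$.
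\end{abstract}

\section{Introduction}

Moser \cite{mos} found the largest $\alpha$ for which $\int_\Omega \exp(\alpha|u|^{\frac n{n-1}})\,dx$ is bounded on the unit ball of $W^{1,n}_0(\Omega)$, where $\Omega\subset\R^n$ is a bounded domain. His inequality was carried over to the whole space by Ruf \cite{ruf} and Li-Ruf \cite{LiRuf}, and to derivatives of higher order by Adams \cite{Ada}. To state its fractional version in dimension one, let $I:=(-1,1)$, write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and set
\[
[u]^2:=\|\ql u\|_2^2=\frac1{2\pi}\iint\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy .
\]
Let $H^{\frac12,2}(\R)$ be the space of $u\in L^2(\R)$ with $[u]<\infty$, and $\tilde H^{\frac12,2}(I)$ the subspace of functions vanishing outside $I$.

\begin{thmA}[Iula-Maalaoui-Martinazzi \cite{IMM}]
For $0<\alpha\le\pi$ the following suprema are finite:
\begin{align}
C_\alpha&:=\sup\Big\{\int_I(e^{\alpha u^2}-1)\,dx:\ u\in\tilde H^{\frac12,2}(I),\ [u]\le1\Big\},\label{MTI}\\
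D_\alpha&:=\sup\Big\{\int_\R(e^{\alpha u^2}-1)\,dx:\ u\in H^{\frac12,2}(\R),\ [u]^2+\|u\|_2^2\le1\Big\}.\label{MTR}
\end{align}
\end{thmA}

The study of extremals began with Carleson-Chang \cite{CC}, who treated Moser's inequality on a ball. They bounded the functional along concentrating sequences and then exhibited a function exceeding that bound. General domains were handled by Flucher \cite{Flu} and Lin \cite{Lin}, and the whole space in \cite{ruf,LiRuf,Ish}. For \eqref{MTI} and \eqref{MTR} the question was settled by Mancini-Martinazzi \cite[Theorems 1.1 and 1.2]{MM}. We give a new proof of both results.

\begin{trm}\label{extI}
The supremum $C_\alpha$ is attained for every $\alpha\in(0,\pi]$.\footnote{Where \cite{MM} recalls Theorem A, the constraint is printed with the $L^2(I)$-norm of $\ql u$. The existence theorem there and its proof use the $L^2(\R)$-norm, as we do.}
\end{trm}

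On the line some restriction on $\alpha$ is necessary, since by Takahashi \cite{Tak} there is no extremal for small $\alpha$. The result of \cite{MM} covers an interval $[\alpha^*,\pi]$ with an unspecified $\alpha^*<\pi$.

\begin{trm}\label{extR}
The supremum $D_\alpha$ is attained for every $\alpha\in(\frac{4\pi}5,\pi]$.
\end{trm}

The proof in \cite{MM} is a blow-up analysis of the Euler-Lagrange equations of subcritical extremals. It involves regularity theory, commutator estimates, the classification of solutions to a nonlocal Liouville equation, and capacity estimates for harmonic extensions. We use none of these. In particular we neither need nor reprove the blow-up theorem \cite[Theorem 1.3]{MM}. They are replaced by an inequality valid for \emph{every} admissible $u$ and all large $M$:
\begin{equation}\label{tailintro}
\int_{\{|u|>M\}}e^{\pi u^2}dx\le 2\pi\rho+\frac C{M^2}.
\end{equation}
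Here $\rho=2$ on $I$ and $\rho=e^{-\gamma}$ on $\R$, with $\gamma$ Euler's constant. To prove \eqref{tailintro} we normalize its integrand to a probability density. By the logarithmic Hardy-Littlewood-Sobolev (HLS) inequality, the excess over $2\pi\rho$ is controlled by the variance of $u$ for this density. The Cauchy-Schwarz inequality shows that this variance is $O(M^{-2})$. The same computation read backwards provides the test function.

Beyond basic properties of $H^{\frac12,2}$, we quote only the rearrangement inequality for $[\,\cdot\,]$ and the formula for the Green's function of $I$. Theorem A is recovered along the way.

Several ideas come from earlier work. The overall scheme is that of \cite{CC}, and the levels $2\pi\rho$ were found in \cite{MM}. The closest arguments that we know concern the local problem on a ball. Iula-Mancini \cite{IM} derive the Carleson-Chang bound from Onofri's inequality, which is dual to the logarithmic HLS inequality. Li-Sun \cite{LS} obtain extremals from the Gibbs variational principle, monotone transport and near-equality in H\"older's inequality. Both rely on the locality of the Dirichlet integral. Our Lemma \ref{moment} is a version of the level-set estimate of Moser \cite{mos} and Adams \cite[Lemma 1]{Ada}, and \eqref{onepoint} does the job of Lions' lemma \cite{Lio}. The logarithmic HLS inequality is due to Carlen-Loss \cite{CL} and Beckner \cite{Bec}; the Appendix gives its short transport proof, after Calvez-Carrillo \cite{CaCa}. Loss of mass at infinity is treated as in Ishiwata \cite{Ish} and \cite[Section 4]{MM}.

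\section{Proof of Theorem \ref{extI}}\label{secI}

\subsection{Setting and plan of the proof}

Until its last paragraph, this section treats the interval and the line together. We absorb the factor $\pi$ in the norm and let $(X,\langle\cdot,\cdot\rangle)$ be either of the Hilbert spaces
\[
\tilde H^{\frac12,2}(I)\ \text{ with }\ \pi\|u\|^2=[u]^2,\qquad
H^{\frac12,2}(\R)\ \text{ with }\ \pi\|u\|^2=[u]^2+\|u\|_2^2 .
\]
The letter $C$ denotes absolute constants, and $\rho$ is as in \eqref{tailintro}. In both cases $\|u\|_2\le C\|u\|$. For $\beta=\alpha/\pi\in(0,1]$ put
\[
E_\beta(u):=\int_\R(e^{\beta u^2}-1)\,dx,\qquad S_\beta:=\sup_{\|u\|\le1}E_\beta(u),
\]
so that $S_\beta$ equals $C_\alpha$ or $D_\alpha$. Let $\K$ be the set of $u\in X$ with $\|u\|\le1$ which are bounded, non-negative, even and non-increasing in $|x|$. The symmetric decreasing rearrangement $u^*$ of $|u|$ satisfies $[u^*]\le[u]$, see \cite[Lemma 7.17]{LL}, and truncation does not increase the norm. Hence $S_\beta=\sup_\K E_\beta$ by monotone convergence.

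By a \emph{density on $(-a,a)$}, where $0<a\le1$, we mean a function $f$ with $\int f\,dx=1$ which lies between two positive constants on $(-a,a)$ and vanishes elsewhere. We set
\[
J(f):=\iint\log\frac1{|x-y|}\,f(x)f(y)\,dx\,dy-\int f\log f\,dx .
\]
The next two lemmas are classical, and we verify them in the Appendix.

\begin{lemma}\label{green}
There is a kernel $G$ such that for every density $f$ the function $Gf:=\int G(\cdot,y)f(y)\,dy$ belongs to $X$ and satisfies
\begin{equation}\label{G1}
\|Gf\|_2\le C,\qquad \langle Gf,u\rangle=\int fu\,dx\quad\text{for all }u\in X .
\end{equation}
Moreover
\begin{align}
G(x,y)&\le\log\frac C{|x-y|}&&\text{for }x,y\in I,\label{G2}\\
G(x,y)&=\log\frac\rho{|x-y|}+O(|x|+|y|)&&\text{for }|x|,|y|\le\tfrac12.\label{G3}
\end{align}
\end{lemma}

\begin{lemma}[Logarithmic HLS inequality]\label{hls}
Every density $f$ satisfies $J(f)\le\log2\pi$. For each $L\ge2$ there is a density $f_L\le L^2$ on $(-\frac1L,\frac1L)$ with $J(f_L)=\log2\pi+O(\frac{\log L}L)$.
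\end{lemma}

By \eqref{G1} and \eqref{G3}, a density $f$ on $(-a,a)$ with $a\le\frac12$ satisfies
\begin{equation}\label{energy}
\|Gf\|^2-\int f\log f\,dx=\log\rho+J(f)+O(a).
\end{equation}
We first estimate the oscillation of functions in $\K$. From \eqref{energy} we then deduce the upper bound \eqref{tailintro} (Proposition \ref{upper}) and the lower bound $S_1>2\pi\rho$ (Proposition \ref{lower}). Together they allow us to pass to the limit in a maximizing sequence.

\subsection{The oscillation estimates}

For $0<x\le1$ let $g_x:=G(\frac1{2x}\chi_{(-x,x)})$. Then $\langle g_x,u\rangle$ is the mean of $u$ over $(-x,x)$, so
\begin{equation}\label{mean}
\langle g_x,u\rangle\ge u(x)\quad\text{for }u\in\K .
\end{equation}
The mean of $-\log|z-\cdot\,|$ over $(-y,y)$ is largest for $z=0$, where it equals $1-\log y$. Thus \eqref{G2} gives $g_y\le C-\log y$ on $I$, and we can fix an absolute constant $K$ such that
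\begin{equation}\label{gram}
\langle g_x,g_y\rangle\le\log\frac Ky-1\quad\text{for }0<x\le y\le1 .
\end{equation}
To each $u\in\K$ we associate its \emph{defect}
\[
d(x):=\log\frac K{|x|}-u(x)^2,\qquad 0<|x|\le1 .
\]

\begin{lemma}\label{defect}
For $u\in\K$ and $0<x\le y\le1$ we have $d(x)\ge1$ and
\begin{gather}
u(x)^2\,\|u\|_2^2\le C\,d(x),\label{onepoint}\\
2u(y)\big(u(x)-u(y)\big)\le d(x)+3d(y).\label{twopoint}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the square and using \eqref{mean} and \eqref{gram}, we get
\[
\|g_x-u(x)u\|^2\le\|g_x\|^2-2u(x)^2+u(x)^2\le d(x)-1 .
\]
Hence $d(x)\ge1$ and $u(x)\|u\|_2\le\|g_x\|_2+C\|g_x-u(x)u\|\le C\sqrt{d(x)}$, which is \eqref{onepoint}. By \eqref{mean}, Cauchy-Schwarz and \eqref{gram},
\[
\big(u(x)+u(y)\big)^2\le\|g_x+g_y\|^2\le\log\frac Kx+3\log\frac Ky=u(x)^2+3u(y)^2+d(x)+3d(y),
\]
which is \eqref{twopoint}.
\end{proof}

\begin{lemma}\label{moment}
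For $u\in\K$ we have $\int_I d(x)^2e^{u(x)^2}dx\le C$.
\end{lemma}

\begin{proof}
Where $u\le1$ the integrand is at most $e\log^2(K/|x|)$. It remains to integrate over $A:=\{x\in(0,1):u(x)>1\}$, which we may assume non-empty. For $x\le y$ in $A$, \eqref{twopoint} together with $u(y)>1$ and $d\ge1$ gives
\[
\log\frac yx=d(x)-d(y)+2u(y)\big(u(x)-u(y)\big)+\big(u(x)-u(y)\big)^2\le C\big(d(x)+d(y)\big)^2 .
\]
Choose $x_0\in A$ with $d(x_0)\le2\inf_Ad$. Then $d(x)\ge c\,|\log(x/x_0)|^{1/2}$ on $A$, with an absolute $c>0$. Since $e^{u(x)^2}=Ke^{-d(x)}/x$, the substitution $t=\log(x/x_0)$ yields
\[
\int_A d(x)^2e^{u(x)^2}dx\le C\int_Ae^{-d(x)/2}\,\frac{dx}x\le C\int_\R e^{-\frac c2\sqrt{|t|}}\,dt .\qedhere
\]
\end{proof}

By monotonicity, every $u\in\K$ also satisfies
\begin{equation}\label{decay}
u(x)^2\le\frac{\|u\|_2^2}{2|x|}\le\frac C{|x|}.
\end{equation}
So $e^{u^2}-1\le Cu^2$ outside $I$, and Lemma \ref{moment} shows that $S_\beta<\infty$.

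\subsection{The upper and lower bounds and end of the proof}

\begin{prop}\label{upper}
If $u\in\K$, $M\ge1$ and $Ke^{-M^2}\le\frac12$, then
\[
Z:=\int_{\{u>M\}}e^{u^2}dx\le2\pi\rho+\frac C{M^2}.
\]
\end{prop}

\begin{proof}
We may assume $Z\ge1$. As $d\ge0$, the set $\{u>M\}$ is an interval with endpoints $\pm a$, where $a\le Ke^{-M^2}$. Consider the density $f:=e^{u^2}/Z$ on $(-a,a)$. We have
\[
\int f\log f\,dx=\int fu^2dx-\log Z,\qquad\Big(\int fu\,dx\Big)^2=\langle Gf,u\rangle^2\le\|Gf\|^2 .
\]
Therefore \eqref{energy} and Lemma \ref{hls} give
\[
\log\frac Z{2\pi\rho}\le V+Ca,\qquad\text{where } V:=\int fu^2dx-\Big(\int fu\,dx\Big)^2 .
\]
By \eqref{twopoint} and evenness, $|u(x)-u(y)|\le\frac2M(d(x)+d(y))$ for non-zero $x,y\in(-a,a)$. With Lemma \ref{moment} we obtain
\[
V=\frac12\iint\big(u(x)-u(y)\big)^2f(x)f(y)\,dx\,dy\le\frac8{M^2Z}\int_I d(x)^2e^{u(x)^2}dx\le\frac C{M^2}.
\]
Since also $a\le CM^{-2}$, the claim follows.
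\end{proof}

By rearrangement, truncation and rescaling, this proves \eqref{tailintro}.

\begin{prop}\label{lower}
We have $S_1>2\pi\rho$.
\end{prop}

\begin{proof}
For large $L$, take $f=f_L$ from Lemma \ref{hls} and set $u:=Gf/\|Gf\|$, so that $\int fu\,dx=\|Gf\|$. Applying Jensen's inequality twice and then \eqref{energy}, we find
\[
\log\int_{-1/L}^{1/L}e^{u^2}dx\ge\int f\,(u^2-\log f)\,dx\ge\|Gf\|^2-\int f\log f\,dx\ge\log(2\pi\rho)-C\,\frac{\log L}L .
\]
By \eqref{G3} there is an absolute $\delta>0$ with $G\ge1$ on $(-2\delta,2\delta)^2$. Thus $Gf\ge1$ on $(\delta,2\delta)$ once $L>1/\delta$. Moreover $\|Gf\|^2\le C\log L$, by \eqref{energy} and $f\le L^2$. Using $e^{u^2}-1\ge u^2$ on $(\delta,2\delta)$, we arrive at
\[
E_1(u)\ge2\pi\rho-C\,\frac{\log L}L-\frac2L+\frac\delta{C\log L},
\]
and the right-hand side exceeds $2\pi\rho$ for large $L$.
\end{proof}

Now fix $\beta\in(0,1]$ and take $u_k\in\K$ with $E_\beta(u_k)\to S_\beta$. Passing to a subsequence, we may assume that $u_k\to u$ weakly in $X$ and a.e., and that $\|u_k\|_2^2\to\ell$. Then $\|u\|\le1$ and $\|u\|_2^2\le\ell$.

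\begin{prop}\label{limit}
We have $S_\beta=E_\beta(u)+\beta\big(\ell-\|u\|_2^2\big)$.
\end{prop}

\begin{proof}
We first show that $\ell>0$. For large $M$, splitting the integral at the level $u_k=M$ and using Proposition \ref{upper} gives
\[
E_\beta(u_k)\le e^{M^2}\|u_k\|_2^2+e^{-(1-\beta)M^2}\Big(2\pi\rho+\frac C{M^2}\Big).
\]
Suppose that $\ell=0$, and let $k\to\infty$ and then $M\to\infty$. For $\beta<1$ we get $S_\beta=0$, which is absurd. For $\beta=1$ we get $S_1\le2\pi\rho$, against Proposition \ref{lower}.

Since $\ell>0$, \eqref{onepoint} and Lemma \ref{moment} show that $\int_Iu_k^2e^{u_k^2}dx$ is bounded. Hence, with $\Phi(t):=e^{\beta t^2}-1-\beta t^2$, the functions $\Phi(u_k)$ are uniformly integrable on $I$. Outside $I$ we have $0\le\Phi(u_k)\le Cu_k^4\le Cx^{-2}$ by \eqref{decay}. Vitali's theorem and dominated convergence give $\int_\R\Phi(u_k)\,dx\to\int_\R\Phi(u)\,dx$, which is the claim.
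\end{proof}

\begin{proof}[Proof of Theorem \ref{extI}]
The embedding of $\tilde H^{\frac12,2}(I)$ in $L^2$ is compact, so $\ell=\|u\|_2^2$. By Proposition \ref{limit}, $E_\beta(u)=S_\beta$. Thus $u/\sqrt\pi$ attains $C_\alpha$.
\end{proof}

\section{Proof of Theorem \ref{extR}}

Now $X=H^{\frac12,2}(\R)$, and it remains to show that no $L^2$-mass escapes to infinity. We use the invariance of $[\,\cdot\,]$ under dilations.

\begin{lemma}\label{novan}
If $\frac45<\beta\le1$, then $S_\beta>\pi\beta$.
\end{lemma}

\begin{proof}
The function $Q(x):=(1+x^2)^{-1}$ has Fourier transform $\pi e^{-|\xi|}$, and
\[
[Q]^2=\frac\pi4,\qquad\|Q\|_2^2=\frac\pi2,\qquad\|Q\|_4^4=\frac{5\pi}{16}.
\]
For $t\in(0,1)$ let $w(x):=2\sqrt t\,Q(bx)$, with $b>0$ chosen so that $\|w\|_2^2=\pi(1-t)$. Then $[w]^2=\pi t$, so $\|w\|=1$, and $\|w\|_4^4=\frac52t\|w\|_2^2$. Hence
\[
S_\beta\ge\beta\|w\|_2^2+\frac{\beta^2}2\|w\|_4^4=\pi\beta(1-t)\Big(1+\frac{5\beta}4t\Big),
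\]
which exceeds $\pi\beta$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extR}]
Let $\frac45<\beta\le1$, and let $u$ and $\ell$ be as in Proposition \ref{limit}. Weak lower semicontinuity gives $[u]^2+\ell\le\pi$, so $\beta\ell<S_\beta$ by Lemma \ref{novan}. Proposition \ref{limit} then forces $u\not\equiv0$, and $\tau:=\|u\|_2^2/\ell$ lies in $(0,1]$. The function $v(x):=u(\tau x)$ has $[v]=[u]$ and $\|v\|_2^2=\ell$, hence $\|v\|\le1$. By Proposition \ref{limit},
\[
S_\beta=\tau E_\beta(v)+(1-\tau)\beta\ell\le\tau S_\beta+(1-\tau)\beta\ell .
\]
As $\beta\ell<S_\beta$, we must have $\tau=1$. Thus $E_\beta(u)=S_\beta$, and $u/\sqrt\pi$ attains $D_\alpha$.
\end{proof}

\appendix
\section{Appendix: Green's functions and the logarithmic HLS inequality}

\begin{proof}[Proof of Lemma \ref{green}]
\emph{The interval.} For bounded $f$, the weak solution $v\in\tilde H^{\frac12,2}(I)$ of $\hl v=\pi f$ in $I$ is $v=Gf$, where
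\[
G(x,y)=\log\frac{1-xy+\sqrt{(1-x^2)(1-y^2)}}{|x-y|}\quad\text{for }x,y\in I,
\]
and $G=0$ otherwise, see \cite{BGR,Buc}. This is the identity in \eqref{G1}. The numerator lies between $|x-y|$ and $2$, is smooth and positive on $I\times I$, and equals $2$ at the origin. This gives \eqref{G2}, \eqref{G3} and $\sup_y\|G(\cdot,y)\|_2<\infty$. The last bound implies $\|Gf\|_2\le C$ by Minkowski's inequality.

\emph{The line.} Let $G(x,y):=\Gamma(x-y)$, where $\Gamma\in L^2(\R)$ has Fourier transform
\[
\frac\pi{1+|\xi|}=\int_0^\infty e^{-t}\,\pi e^{-t|\xi|}\,dt .
\]
Then \eqref{G1} follows from Plancherel's theorem. Inverting the transform and integrating by parts,
\begin{align*}
\Gamma(x)=\int_0^\infty\frac{te^{-t}}{t^2+x^2}\,dt&=\frac12\int_0^\infty e^{-t}\log\frac{t^2+x^2}{x^2}\,dt\\
&=\log\frac{e^{-\gamma}}{|x|}+\frac12\int_0^\infty e^{-t}\log\Big(1+\frac{x^2}{t^2}\Big)dt,
\end{align*}
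because $\int_0^\infty e^{-t}\log t\,dt=-\gamma$. The last integral lies between $0$ and $\int_0^\infty\log(1+x^2/t^2)\,dt=\pi|x|$. This proves \eqref{G2} and \eqref{G3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hls}]
Let $h(x):=\frac1{\pi(1+x^2)}$. Since $\hat h(\xi)=e^{-|\xi|}$, a convex combination of two independent random variables with law $h$ again has law $h$. That is,
\begin{equation}\label{cauchy}
\iint\varphi\big(sx+(1-s)y\big)h(x)h(y)\,dx\,dy=\int\varphi h\,dx\quad\text{for }s\in[0,1],\ \varphi h\in L^1(\R).
\end{equation}
The substitution $x\mapsto1/x$ shows that $\int h\log|x|\,dx=0$. So \eqref{cauchy} with $s=\frac12$ and the evenness of $h$ give $\iint\log|x-y|\,h(x)h(y)\,dx\,dy=\log2$. The substitution $x=\tan\theta$ gives $\int h\log h\,dx=-\log4\pi$. Hence $J(h)=\log2\pi$.

Given a density $f$ on $(-a,a)$, define $T:\R\to(-a,a)$ by $\int_{-a}^{T(x)}f=\int_{-\infty}^xh$. The map $T$ is increasing and locally bi-Lipschitz, and $f(T)T'=h$ a.e. In particular $h\log T'\in L^1(\R)$. Changing variables by $T$ in $J(f)$, we get
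\[
J(h)-J(f)=\iint\log\frac{T(x)-T(y)}{x-y}\,h(x)h(y)\,dx\,dy-\int h\log T'\,dx .
\]
By Jensen's inequality,
\[
\log\frac{T(x)-T(y)}{x-y}\ge\int_0^1\log T'\big(sx+(1-s)y\big)\,ds .
\]
Now \eqref{cauchy} with $\varphi=\log T'$ yields $J(f)\le J(h)$.

For the second claim let $m:=\int_{-L}^Lh\,dx=1-O(\frac1L)$ and $h_L:=m^{-1}h\chi_{(-L,L)}$. We have
\[
|\log h(x)|+\int\big|\log|x-y|\big|\,h(y)\,dy\le C\log(2+|x|).
\]
Restricting the variables in $J(h)$ to $(-L,L)$ therefore causes an error of at most $C\int_L^\infty h\log(2+x)\,dx=O(\frac{\log L}L)$, and dividing $h$ by $m$ causes a further error $O(\frac1L)$. So $J(h_L)=\log2\pi+O(\frac{\log L}L)$. Since $J$ is invariant under $f\mapsto\lambda f(\lambda\,\cdot)$ for $\lambda>0$, the density $f_L(x):=L^2h_L(L^2x)$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} \textsc{D. R. Adams}, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. \textbf{128} (1988), 385-398.

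\bibitem{Bec} \textsc{W. Beckner}, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213-242.

\bibitem{BGR} \textsc{R. M. Blumenthal, R. K. Getoor, D. B. Ray}, \emph{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. \textbf{99} (1961), 540-554.

\bibitem{Buc} \textsc{C. Bucur}, \emph{Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal. \textbf{15} (2016), 657-699.

\bibitem{CaCa} \textsc{V. Calvez, J. A. Carrillo}, \emph{Refined asymptotics for the subcritical Keller-Segel system and related functional inequalities}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3515-3530.

\bibitem{CL} \textsc{E. Carlen, M. Loss}, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90-104.

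\bibitem{CC} \textsc{L. Carleson, S.-Y. A. Chang}, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. (2) \textbf{110} (1986), 113-127.

\bibitem{Flu} \textsc{M. Flucher}, \emph{Extremal functions for the Trudinger-Moser inequality in $2$ dimensions}, Comment. Math. Helv. \textbf{67} (1992), 471-497.

\bibitem{Ish} \textsc{M. Ishiwata}, \emph{Existence and nonexistence of maximizers for variational problems associated with Trudinger-Moser type inequalities in $\R^N$}, Math. Ann. \textbf{351} (2011), 781-804.

\bibitem{IMM} \textsc{S. Iula, A. Maalaoui, L. Martinazzi}, \emph{A fractional Moser-Trudinger type inequality in one dimension and its critical points}, Differential Integral Equations \textbf{29} (2016), 455-492.

\bibitem{IM} \textsc{S. Iula, G. Mancini}, \emph{Extremal functions for singular Moser-Trudinger embeddings}, \texttt{arXiv:1601.05666}.

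\bibitem{LS} \textsc{J. Li, W. Sun}, \emph{A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals}, preprint (2026), \texttt{arXiv:2610.25375}.

\bibitem{LiRuf} \textsc{Y. Li, B. Ruf}, \emph{A sharp Trudinger-Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. \textbf{57} (2008), 451-480.

\bibitem{LL} \textsc{E. H. Lieb, M. Loss}, \emph{Analysis}, second edition, Graduate Studies in Mathematics \textbf{14}, Amer. Math. Soc. (2001).

\bibitem{Lin} \textsc{K. Lin}, \emph{Extremal functions for Moser's inequality}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2663-2671.

\bibitem{Lio} \textsc{P.-L. Lions}, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145-201.

\bibitem{MM} \textsc{G. Mancini, L. Martinazzi}, \emph{Extremals for fractional Moser-Trudinger inequalities in dimension 1 via harmonic extensions and commutator estimates}, Adv. Nonlinear Stud. \textbf{20} (2020), 599-632, \texttt{arXiv:1904.10267}.

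\bibitem{mos} \textsc{J. Moser}, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077-1092.

\bibitem{ruf} \textsc{B. Ruf}, \emph{A sharp Trudinger-Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. \textbf{219} (2005), 340-367.

\bibitem{Tak} \textsc{F. Takahashi}, \emph{Critical and subcritical fractional Trudinger-Moser-type inequalities on $\R$}, Adv. Nonlinear Anal. \textbf{8} (2019), 868-884.

\end{thebibliography}
\end{document}
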